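\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\homeo}{Homeo}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TopO}{\mathrm{Top}/\mathrm{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\setlist{noitemsep}

\begin{document}

\title[Submanifolds and the smooth structure on skeleta]{Submanifolds of dimension $k$ determine exactly\\ the smooth structure on the $k$-skeleton}
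\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the group $\homeo^k_r(M)$ of homeomorphisms of a smooth manifold that preserve its $k$-dimensional $C^r$-submanifolds. Booth asked whether this group determines $M$. For $2\le r\le\infty$ and closed manifolds of dimension $n\neq4$, we prove that $\homeo^k_r(M)$ and $\homeo^k_r(N)$ are isomorphic if and only if some homeomorphism $M\to N$ is a diffeomorphism near the $k$-skeleton. Thus the group records exactly the homeomorphism type when $k\le 2$, and exactly the PL type when $3\le k\le 6$. In particular, when $n\geq5$, every homeomorphism can be approximated by homeomorphisms that preserve all smooth curves and surfaces, even if the manifolds are not diffeomorphic. In every dimension, and again for $r\geq2$, we show that an element of $\homeo^k_r(M)$ is a $C^1$-diffeomorphism off a closed set that meets each $k$-dimensional $C^r$-submanifold discretely, and that $\homeo^k_r(M)$ has no Polish group topology.
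\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M$ and $N$ be smooth manifolds of dimension $n\geq 2$, and let $1\le k\le n-1$ and $1\le r\le\infty$. We call a homeomorphism $F:M\to N$ a \emph{$(k,r)$-equivalence} if both $F$ and $F^{-1}$ carry $k$-dimensional $C^r$-submanifolds to $k$-dimensional $C^r$-submanifolds. The $(k,r)$-equivalences from $M$ to itself form the group $\homeo^k_r(M)$, introduced by Booth~\cite{Booth}. For a closed orientable surface of genus at least $2$, she proved that $\homeo^1_r$ is the automorphism group of the fine graph of $C^r$ curves~\cite{BoothAut}.

These groups lie between $\diff^r(M)$ and $\homeo(M)$. As abstract groups, $\homeo(M)$ determines a compact manifold $M$ up to homeomorphism~\cite{Whittaker}, and $\diff^r(M)$ determines it up to diffeomorphism~\cite{Filip}. Booth asked whether $\homeo^k_r(M)$ also identifies $M$ \cite[Question 1.7]{Booth}. Behind this is a more elementary problem, raised in~\cite{nlab}: how much of a smooth structure can be read off from the collection of subsets that are submanifolds? We determine exactly what the group and the submanifolds remember, for every $k$, every $r\geq2$, and all closed manifolds of dimension $n\ne4$.

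We state the results in Section~\ref{intromain} and compare them with earlier work in Section~\ref{introprior}. Section~\ref{introquestions} lists some cases that remain open, and Section~\ref{introproof} outlines the proof.

\subsection{Statement of the main theorem}\label{intromain}

We first fix some terminology.

\medskip

\noindent\textit{Submanifolds.} Smooth means $C^\infty$. Manifolds have no boundary unless we indicate otherwise. Submanifolds are embedded, but need not be closed subsets. Since $k<n$, every germ of a $k$-dimensional $C^r$-submanifold is the germ of an embedded $C^r$ sphere. So being a $(k,r)$-equivalence is a local condition, and it is unchanged if we test only compact, or only properly embedded, submanifolds. A homeomorphism is \emph{$k$-faithful} if it is a $(j,r)$-equivalence for all $1\le j\le k$ and all $2\le r\le\infty$ at once.

\medskip

\noindent\textit{Skeleta.} We fix a smooth triangulation of $M$ and write $M^{(k)}$ for its $k$-skeleton. A homeomorphism $h:M\to N$ is a \emph{diffeomorphism near the $k$-skeleton} if it maps some open neighborhood of $M^{(k)}$ diffeomorphically onto its image.

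\begin{theorem}\label{thmmain}
Let $M$ and $N$ be closed connected smooth manifolds of dimension $n\neq4$. Let $1\le k\le n-1$ and $2\le r\le\infty$. The following are equivalent:
\begin{enumerate}[topsep=0pt,label=$(\alph*)$]
\item $\homeo^k_r(M)$ and $\homeo^k_r(N)$ are isomorphic as abstract groups,
\item there is a $(k,r)$-equivalence $M\to N$,
\item there is a homeomorphism $M\to N$ that is a diffeomorphism near the $k$-skeleton.
\end{enumerate}
\end{theorem}

\noindent Condition $(c)$ does not involve $r$. As $k$ grows, it passes through the classical categories of manifolds.

\begin{cor}\label{cormain}
In Theorem~\ref{thmmain}, suppose that $n\geq5$. Then $\homeo^k_r(M)\cong\homeo^k_r(N)$ if and only if
\begin{enumerate}[topsep=0pt,label=$(\roman*)$]
\item $M$ and $N$ are homeomorphic, when $k=1$ or $2$,
\item $M$ and $N$ are PL homeomorphic, when $3\le k\le6$,
\item $N$ is diffeomorphic to $M\#\Sigma$ for some homotopy sphere $\Sigma$, when $k=n-1$.
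\end{enumerate}
\end{cor}

For example, none of these groups distinguishes an exotic sphere of dimension at least $5$ from the standard sphere. For $n\geq5$ there are smooth manifolds that are homeomorphic, but not PL homeomorphic, to the $n$-torus \cite{HW}, \cite[Chapter 15A]{Wall}. Such a manifold has the same smooth curves and smooth surfaces as the torus, but it is distinguished from the torus by its three-dimensional submanifolds.

The equivalence of $(b)$ and $(c)$ holds in each isotopy class separately, and with approximation.

\begin{theorem}\label{thmisotopy}
Let $h:M\to N$ be a homeomorphism of closed smooth manifolds of dimension $n\geq5$. Let $1\le k\le n-1$ and $2\le r\le\infty$. The following are equivalent:
\begin{enumerate}[topsep=0pt,label=$(\alph*)$]
\item $h$ is isotopic to a $(k,r)$-equivalence,
\item $h$ is isotopic to a homeomorphism that is a diffeomorphism near the $k$-skeleton,
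\item $h$ can be made $k$-faithful by an arbitrarily small isotopy.
\end{enumerate}
If $k\le2$, then these conditions hold for every $h$.
\end{theorem}

\noindent\textit{Singular sets.} Our remaining results hold in all dimensions, including that of surfaces. For a homeomorphism $F$, let $\sing(F)$ be the closed set of points near which $F$ is not a $C^1$-diffeomorphism. A closed set $Z\subset M$ is \emph{$(k,r)$-thin} if, for every $k$-dimensional $C^r$-submanifold $S$, the set $Z\cap S$ has no accumulation point in $S$. By Fubini's theorem a thin set has measure zero, and so it is nowhere dense.

\begin{theorem}\label{thmregular}
Let $1\le k\le n-1$ and $2\le r\le\infty$. If $F$ is a $(k,r)$-equivalence between smooth $n$-manifolds, then $\sing(F)$ is $(k,r)$-thin.
\end{theorem}

Together with~\cite{BoothAut}, this describes the automorphisms of the fine graph of $C^r$ curves on a closed orientable surface of genus at least $2$, for $r\geq2$. Each is induced by a homeomorphism that is a $C^1$-diffeomorphism on an open set, and this open set contains all but finitely many points of every closed $C^r$ curve. Theorem~\ref{thmregular} also lets us answer \cite[Question 1.8]{Booth} for $r\geq2$.

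\begin{theorem}\label{thmpolish}
Let $M$ be a smooth $n$-manifold, $1\le k\le n-1$ and $2\le r\le\infty$. Then $\homeo^k_r(M)$ admits no Polish group topology.
\end{theorem}

\subsection{Earlier work}\label{introprior}

By Boman's theorem~\cite{Boman}, the \emph{parameterized} smooth curves of a manifold determine its smooth structure. Corollary~\ref{cormain} says that, for $n\geq5$, nothing beyond the homeomorphism type survives when the parameterizations are forgotten.

The fine curve graph was used by Bowden--Hensel--Webb~\cite{BHW} to study diffeomorphism groups of surfaces. Long--Margalit--Pham--Verberne--Yao~\cite{LMPVY} conjectured that the automorphisms of its smooth version are diffeomorphisms. Le Roux--Wolff~\cite{LRW} found a non-differentiable homeomorphism that preserves smooth curves, and Theorem~\ref{thmregular} limits how badly the conjecture can fail. Booth~\cite{Booth} characterized the elements of $\homeo^1_1(M)$ by their action on tangent lines. She asked whether they can fail to be differentiable on a set of positive measure; Theorem~\ref{thmregular} answers the analogous question for $r\geq2$. Booth--Nolte--Verberne~\cite{BNV} studied homeomorphisms that preserve quasicircles.

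We use three substantial results without proof: the smoothing theory of Kirby--Siebenmann~\cite{KS}, Rubin's reconstruction theorem~\cite{Rubin}, and a theorem of Agronsky--Bruckner--Laczkovich--Preiss on continuous functions~\cite{ABLP}. Each is stated where it is needed.

Several other ideas have earlier sources. The simplest case of Section~\ref{sechorns} is the fact, going back to Rosenthal~\cite{Rosenthal} and recalled in~\cite{BoothAut}, that no $C^2$ curve contains a sequence tending to the origin along $y=x^{3/2}$. Coman--Levenberg--Poletsky~\cite{CLP} built smooth submanifolds that meet every analytic curve discretely. Our iterated oscillations are in the spirit of convex integration~\cite{Gromov}, and improving a homeomorphism one skeleton at a time follows Munkres~\cite{Munkres}. In Section~\ref{secforward} we use von Staudt's harmonic construction, the principle that cross-ratio distortion controls smoothness~\cite{Sullivan}, and Bochner's averaging trick~\cite{MZ}. For other homeomorphism groups without Polish topologies, see~\cite{CK}.

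\subsection{Further questions}\label{introquestions}

\begin{quest}
What does $\homeo^k_1(M)$ determine about $M$?
\end{quest}

\noindent Both directions of our proof use second derivatives. For $r=1$ we prove only that $\homeo^1_1(M)$ does not determine the smooth structure; see Proposition~\ref{propC1}.

\begin{quest}
Is there a $(1,\infty)$-equivalence between any two homeomorphic closed smooth $4$-manifolds?
\end{quest}

\noindent Theorem~\ref{thmregular} and Section~\ref{sechorns} are valid in dimension $4$, but the smoothing theory that we use is not.

\begin{quest}
Given $m\geq2$, is every $(k,\infty)$-equivalence a $C^m$-diffeomorphism off a $(k,\infty)$-thin set?
\end{quest}

\subsection{Structure of the paper and overview of the proof}\label{introproof}

Section~\ref{sechorns} contains our main construction. In any codimension $c\geq2$, we build a $C^1$-submanifold $P$ of $\R^n$ and an open set $H$, called a horn, that is attached along all of $P$. A $C^2$-submanifold of dimension less than $c$ that passes through a point of $P$ must miss $H$ near that point. Section~\ref{secbasics} recalls smoothing theory and shows that the $k$-skeleton can be moved off any $(k,\infty)$-thin set.

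\medskip

\noindent\textit{Forward direction.} In Section~\ref{secforward} we prove Theorem~\ref{thmregular}. Away from a discrete subset of a given submanifold, the nearby planes have images of uniformly bounded curvature. Near the remaining points, the map almost preserves collinearity, hence harmonic quadruples, and this forces it to be $C^1$. A Baire category argument then shows that a homeomorphism conjugating one of our groups to another also has thin singular set. It can therefore be smoothed near the $k$-skeleton.

\medskip

\noindent\textit{Reverse direction.} A homeomorphism that can be smoothed near the $k$-skeleton can be smoothed off a complex of codimension $k+1$. In Section~\ref{secreverse} we remove the simplices of this complex one dimension at a time. Each simplex is pushed into a horn until it disappears at $P$. The resulting map may be very singular along $P$, but no submanifold of dimension at most $k$ detects this.

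\section{Horns and example equivalences}\label{sechorns}

This section is devoted to the following proposition.

\begin{prop}\label{prophorn}
Let $d\geq0$ and $c\geq2$. There are a bounded $C^1$ map $f:\R^d\to\R^c$, an open set $\cH\subset\R^c\setminus\{0\}$, and a smooth embedding $\alpha:(0,\infty)\to\cH$, with $\alpha(s)\to0$ as $s\to0$ and $|\alpha(s)|\to\infty$ as $s\to\infty$, that have the following property. Put
\[
P=\{(x,f(x)):x\in\R^d\},\qquad H=\{(x,f(x)+w):x\in\R^d,\ w\in\cH\}.
\]
If $S\subset\R^d\times\R^c$ is a $C^2$-submanifold of dimension less than $c$ and $p\in S\cap P$, then some neighborhood of $p$ in $S$ is disjoint from $H$.
\end{prop}

We call $H$ a \emph{horn}. A homeomorphism that is the identity outside $H$ fixes such an $S$ pointwise near $p$, no matter what it does inside $H$.

\subsection{A periodic model}

We begin with an almost convex periodic function whose Hessian, at each point, becomes uniformly positive after adding a multiple of a second Hessian.

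\begin{lemma}\label{lemmodel}
Let $d\geq1$ and $0<\eta\le1/2$. There are smooth $\Z^d$-periodic functions $\psi,u,a:\R^d\to\R$ such that
\[
D^2\psi\geq-\eta\,\Id\qquad\text{and}\qquad D^2\psi+a\,D^2u\geq\Id .
\]
\end{lemma}

\begin{proof}
Choose a short closed arc $A\subset\R/\Z$ and smooth functions $q,\xi,\zeta$ on $\R/\Z$ such that
\begin{itemize}[topsep=2pt]
\item $q$ has mean $0$, $q\geq-\eta/d$ everywhere, and $q\geq4$ on $A$,
\item $\xi\geq0$ has mean $2$ and is supported in the interior of $A$,
\item $\zeta\geq0$ vanishes on $\supp\xi$ and equals $1$ outside $A$.
\end{itemize}
Put $b=1-\xi/2$. Since $q$ and $b$ have mean $0$, there are periodic functions $Q$ and $B$ with $Q''=q$ and $B''=b$.

Given positive integers $K_1,\dots,K_d$, write $\theta_{mi}=K_mx_i$ for $1\le m,i\le d$. Define nonnegative functions of $x$ by
\[
\chi_1=1,\qquad \chi_{mi}=\chi_m\prod_{l<m}\zeta(\theta_{li}),\qquad \chi_{m+1}=\sum_{i}\chi_{mi}\,\xi(\theta_{mi}),
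\]
and put
\[
\psi=\sum_{m,i}K_m^{-2}Q(\theta_{mi}),\qquad u=\sum_{m,i}K_m^{-2}\chi_{mi}B(\theta_{mi}),\qquad
q_i=\sum_m q(\theta_{mi}),\qquad b_i=\sum_m\chi_{mi}\,b(\theta_{mi}).
\]
Then $D^2\psi=\diag(q_i)\geq-\eta\,\Id$. The function $\chi_{mi}$ involves only $K_1,\dots,K_{m-1}$. Once these are fixed, the terms of $D^2u$ in which a derivative falls on $\chi_{mi}$ are $O(1/K_m)$. Choosing $K_1,\dots,K_d$ successively, we may therefore arrange that $\|D^2u-\diag(b_i)\|<1/4$ everywhere.

Fix $x$. We claim that there is a number $a\in[0,2]$ with $q_i+ab_i\geq3/2$ for all $i$. Call an index $i$ \emph{high} if $\theta_{mi}\in A$ for some $m$, and \emph{low} otherwise. A high index has $q_i\geq7/2$. So if all indices are high, we take $a=0$.

Suppose instead that some index is low. We have
\[
\chi_{d+1}=\prod_{m=1}^d\Big(\sum_i\xi(\theta_{mi})\prod_{l<m}\zeta(\theta_{li})\Big).
\]
If this were nonzero, then for each $m$ there would be an index $i_m$ with $\xi(\theta_{mi_m})\ne0$ and with $\xi(\theta_{li_m})=0$ for all $l<m$. These would be $d$ distinct high indices. Hence $\chi_{d+1}=0$. Put $X=\chi_1+\dots+\chi_d\geq1$. Every low index has $b_i=X$, and every index has
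\[
b_i\geq-\tfrac12\sum_m\chi_{mi}\,\xi(\theta_{mi})\geq-\tfrac12(\chi_2+\dots+\chi_{d+1})\geq-\tfrac12X .
\]
So $a=2/X$ gives $q_i+ab_i\geq3/2$ for low indices and $q_i+ab_i\geq5/2$ for high indices. This proves the claim.

Thus at each $x$ there is a number $a$ with $D^2\psi+aD^2u>\Id$. This condition is open in $x$ and convex in $a$. A partition of unity on $\R^d/\Z^d$ now gives a smooth function $a$.
\end{proof}

\subsection{Summing over scales}

Assume that $d\geq1$. For a function $g$ on $\R^d$, let $\|g\|_m$ be the largest of the supremum norms of $g,Dg,\dots,D^mg$. For $x,y\in\R^d$, write
\[
\rho=|y-x|,\qquad R_g=g(y)-g(x)-Dg(x)(y-x).
\]
Then $|R_g|\le2\|g\|_1\rho$ and $|R_g|\le\frac12\|g\|_2\rho^2$. Put $s_j=2^{-j}$.

\begin{lemma}\label{lemscales}
There are smooth periodic functions $\psi_j,u_j,a_j$ on $\R^d$, for $j\geq1$, and numbers $1=\eps_0>\eps_1>\cdots$ tending to $0$, such that
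\begin{enumerate}[topsep=2pt,itemsep=2pt,label=$(\roman*)$]
\item $\|a_j\|_0\le s_j^c$ and $\|a_j\|_0\,\|u_1+\dots+u_{j-1}\|_2\le s_j$,
\item $\|\psi_j\|_1,\|u_j\|_1\le s_j\eps_{j-1}$, and $\|a_i\|_2\,\|u_j\|_1\le s_j$ for all $i<j$,
\item $D^2\psi_j\geq-\Id$, and the quantity $\beta_j=R_{\psi_j}+a_j(x)R_{u_j}$ satisfies $\beta_j\geq s_j^{-c}\rho^2$ whenever $\rho\le\eps_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the data with index less than $j$ have been chosen. Apply Lemma~\ref{lemmodel} with $\eta=s_j^c/4$, and set
\[
\psi_j(x)=\eta^{-1}\lambda^2\psi(x/\lambda),\qquad u_j(x)=K\eta^{-1}\lambda^2u(x/\lambda),\qquad a_j(x)=K^{-1}a(x/\lambda).
\]
Choose $K$ large enough for $(i)$, and then $\lambda>0$ small enough for $(ii)$. We have $D^2\psi_j\geq-\Id$ and $D^2\psi_j+a_jD^2u_j\geq4s_j^{-c}\Id$. Taylor's formula gives $\beta_j\geq2s_j^{-c}\rho^2-C_j\rho^3$ for some constant $C_j$. So $(iii)$ holds for a sufficiently small $\eps_j\le\eps_{j-1}/2$.
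\end{proof}

Let $\gamma(t)=(1,t,\dots,t^{c-1})\in\R^c$, and define
\[
v_j=\sum_{i>j}u_i\quad(j\geq0),\qquad f=\sum_{j\geq1}(\psi_j-a_jv_j)\,\gamma(s_j),\qquad e=-\sum_{j\geq1}a_j\,\gamma(s_j).
\]
By $(ii)$, we have $\|v_j\|_1\le s_j\eps_j$ and $\|a_j\|_2\|v_j\|_1\le s_j$. So the series for $f$ converges in the norm $\|\cdot\|_1$. In particular, $f$ and $Df$ are bounded and uniformly continuous. The series for $e$ converges by $(i)$.

The next lemma expresses $R_f$, up to a multiple of $e(x)$, as a combination of the vectors $\gamma(s_j)$ in which only the last coefficient can be negative.

\begin{lemma}\label{lemremainder}
If $\eps_{J+1}<\rho\le\eps_J$, then
\begin{align}
R_f&=R_{v_0}\,e(x)+\sum_{j=1}^{J+1}\beta_j\gamma(s_j)+O(\rho^2),\label{eqRf}\\
\beta_{J+1}&\geq-s_J^c\,|R_{v_0}|-O(\rho^2),\label{eqlast}
\end{align}
with constants independent of $x$, $y$ and $J$.
\end{lemma}

\begin{proof}
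For $C^1$ functions $a$ and $v$ we have the identity
\[
R_{av}=a(x)R_v+v(x)R_a+\big(a(y)-a(x)\big)\big(v(y)-v(x)\big).
\]
Hence $R_{a_jv_j}=a_j(x)R_{v_j}+O(s_j\rho^2)$. Since $v_j=v_0-u_j-(u_1+\dots+u_{j-1})$, property $(i)$ gives
\begin{equation}\label{eqsplit}
a_j(x)R_{v_j}=a_j(x)R_{v_0}-a_j(x)R_{u_j}+O(s_j\rho^2).
\end{equation}
Therefore $R_{\psi_j-a_jv_j}=\beta_j-a_j(x)R_{v_0}+O(s_j\rho^2)$. For $j\geq J+2$, property $(ii)$ gives $|\beta_j|\le4s_j\eps_{j-1}\rho\le4s_j\rho^2$. Summing over $j$ proves \eqref{eqRf}.

For \eqref{eqlast}, note that $|R_{v_{J+1}}|\le2\eps_{J+1}\rho\le2\rho^2$. So \eqref{eqsplit} gives $a_{J+1}(x)R_{u_{J+1}}=a_{J+1}(x)R_{v_0}+O(\rho^2)$. Finally, $R_{\psi_{J+1}}\geq-\rho^2/2$ and $|a_{J+1}|\le s_J^c$.
\end{proof}

\subsection{The proof of Proposition~\ref{prophorn}}

\begin{proof}
Let $\omega$ be a nondecreasing modulus of continuity for $Df$, so that $|R_f|\le\rho\,\omega(\rho)$. Choose a smooth increasing function $\tau:(0,\infty)\to(0,\infty)$ that tends to $0$ so quickly at $0$ that
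\begin{equation}\label{eqtau}
\tau(s)\le s^c\ \text{ and }\ \omega\big(\sqrt{\tau(s)}\,\big)\le s^c\ \text{ for } s\le1,\qquad \tau(s_j)\le\eps_{j+1}^2\ \text{ for all }j.
\end{equation}
When $d=0$, we simply take $f=0$ and $\tau(s)=s^c$; only Case 1 below then occurs. Put $\alpha(s)=\tau(s)\gamma(s)$. This is an embedding, because the ratio of its first two coordinates recovers $s$. Let $\cH$ be the union, over $s>0$, of the open balls with center $\alpha(s)$ and radius $\frac12\min(1,s^c)\tau(s)$. Every point of this ball has norm at least $\tau(s)/2$.

Suppose that a sequence of points $z=(y,f(y)+w)$ of $S\cap H$ converges to $p=(x,f(x))\in S$. We suppress the index of the sequence, and all asymptotic notation refers to it. We have $\rho\to0$ and $w\to0$. So $w=\tau\gamma(s)+O(s^c\tau)$, where $s\to0$ and $\tau=\tau(s)$. Also $|z-p|=O(\rho+\tau)$.

Define $\pi:\R^d\times\R^c\to\R^c$ by $\pi(x',w')=w'-Df(x)x'$, and put $E=\pi(T_pS)$. Then $\pi(z-p)=R_f+w$. Since $S$ is $C^2$, the distance from $z-p$ to $T_pS$ is $O(|z-p|^2)$. Using $\tau^2\le s^c\tau$, we obtain
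\begin{equation}\label{eqinE}
R_f+\tau\gamma(s)\in E+O(\rho^2+s^c\tau).
\end{equation}
We identify a linear functional $\nu$ on $\R^c$ with the polynomial $\nu(t)=\nu(\gamma(t))$, which has degree less than $c$.

\medskip

\noindent\textit{Case 1: $\rho=O(\tau)$ along a subsequence.} By \eqref{eqtau} we have $R_f=O(s^c\tau)$ and $\rho^2=O(s^c\tau)$. Thus $\gamma(s)\in E+O(s^c)$. Since $\dim E<c$, some $\nu\neq0$ annihilates $E$, and then $\nu(s)=O(s^c)$. This is impossible for a nonzero polynomial of degree less than $c$.

\medskip

From now on we may assume that $\tau=o(\rho)$. Then $\pi(z-p)=o(|z-p|)$, so every limit of the unit vectors $(z-p)/|z-p|$ lies in $T_pS\cap\ker\pi$. Hence
\[
\dim E\le c-2 .
\]
Define $J$ by $\eps_{J+1}<\rho\le\eps_J$, so that $J\to\infty$. Let $j_0$ be a fixed integer, to be chosen below in terms of $E$ and $e(x)$ only. Let $\mu$ be the measure that has an atom of mass $\beta_j$ at $s_j$ for each $j_0\le j\le J$, together with an atom of mass $\tau$ at $s$ if $s\geq s_J$. By Lemma~\ref{lemscales}, $\mu$ is eventually a positive measure on $[s_J,s_{j_0}]$. Put
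\[
I=\int t^{c-1}\,d\mu(t)\geq s_J^{c-1}\beta_J\geq\rho^2/s_J>0 .
\]
In particular $\rho^2=o(I)$. If $s\geq s_J$, then $s^c\tau\le sI=o(I)$. If $s<s_J$, then $\tau\le\eps_{J+1}^2\le\rho^2=o(I)$ by \eqref{eqtau}. The finitely many $\beta_j$ with $j<j_0$ are $O(\rho^2)$. So \eqref{eqRf} and \eqref{eqinE} give
\begin{equation}\label{eqmoment}
R_{v_0}\,e(x)+\int\gamma\,d\mu+\beta_{J+1}\gamma(s_{J+1})\in E+o(I).
\end{equation}

\noindent\textit{Case 2: $e(x)\in E$.} The annihilator of $E$ has dimension at least $2$. So it contains polynomials $\nu_1$ and $\nu_2$ whose lowest order terms are $t^l$ and $t^m$, with $l<m\le c-1$. Choose $j_0$ so that $0<\nu_1(t)\le\frac{11}{10}t^l$ and $\nu_2(t)\geq\frac9{10}t^m$ on $(0,s_{j_0}]$. Put
\[
\nu=\nu_2-\kappa\nu_1,\qquad\kappa=\frac{\nu_2(s_{J+1})}{\nu_1(s_{J+1})}=(1+o(1))\,s_{J+1}^{m-l}.
\]
These functionals are bounded, and they annihilate $E$, $e(x)$ and $\gamma(s_{J+1})$. For $t\geq s_J=2s_{J+1}$ we have $\kappa\le(\frac12+o(1))t^{m-l}$. So eventually $\nu(t)\geq t^m/4\geq t^{c-1}/4$ on $[s_J,s_{j_0}]$. Applying $\nu$ to \eqref{eqmoment} gives $I/4\le o(I)$, a contradiction.

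\medskip

\noindent\textit{Case 3: $e(x)\notin E$.} Write $|\mu|$ for the total mass of $\mu$, so that $s_J^{c-1}|\mu|\le I\le|\mu|$. By \eqref{eqmoment}, we have $|R_{v_0}|=O(|\mu|+|\beta_{J+1}|)$. Whenever $\beta_{J+1}<0$, inequality \eqref{eqlast} therefore gives
\[
|\beta_{J+1}|=O\big(s_JI+s_J^c|\beta_{J+1}|+\rho^2\big).
\]
It follows that $\beta_{J+1}\geq-o(I)$. Since $\dim E\le c-2$, some $\nu\neq0$ annihilates both $E$ and $e(x)$. Normalize its lowest order coefficient to be $1$, and choose $j_0$ so that $\nu(t)\geq t^{c-1}/2$ on $(0,s_{j_0}]$. Applying $\nu$ to \eqref{eqmoment} gives $I/2\le o(I)$, again a contradiction.
\end{proof}

\subsection{An example for $C^1$ curves}

A $C^1$ curve can enter a horn. Even so, a cusp is enough to hide an exotic sphere from $C^1$ curves. We do not use this example later.

\begin{prop}\label{propC1}
Let $M$ be a smooth manifold of dimension $n\geq6$, and let $\Sigma$ be a homotopy $n$-sphere. There is a $(1,1)$-equivalence $M\#\Sigma\to M$. In particular, $\homeo^1_1(M\#\Sigma)\cong\homeo^1_1(M)$.
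\end{prop}

\begin{proof}
By the $h$-cobordism theorem, $M\#\Sigma$ is obtained by cutting a cube $[-1,1]^n$ out of $M$ and regluing it. The gluing map can be taken to be the identity on all faces but $\{1\}\times[-1,1]^{n-1}$, where it is a diffeomorphism $\phi$ of $\R^{n-1}$ supported in $(-1,1)^{n-1}$. Define
\[
\Phi(t,w)=\big(t,\ t^2\phi(w/t^2)\big)\ \text{ for }t>0,\qquad\Phi(t,w)=(t,w)\ \text{ for }t\le0 .
\]
This extends the gluing map to a homeomorphism of the cube. It gives a homeomorphism $M\#\Sigma\to M$ that is a diffeomorphism off one point, and that equals $\Phi$ in coordinates near that point.

A $C^1$ curve through $0$ that is not tangent to the $t$-axis is fixed by $\Phi$ near $0$. Now let $\beta$ be a regular $C^1$ parameterization with $\beta(0)=0$ and $\beta'(0)=(1,0)$. Near the origin, $D\Phi$ is bounded and $\partial_t\Phi=(1,0)+O(|t|)$. So $(\Phi\circ\beta)'(s)\to(1,0)$ as $s\to0$, and $\Phi\circ\beta$ is again a regular $C^1$ parameterization. The inverse of $\Phi$ has the same form, with $\phi^{-1}$ in place of $\phi$.
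\end{proof}

\section{Connections between smoothings, skeleta, and thin sets}\label{secbasics}

Here we collect the topological facts that relate the two sides of Theorem~\ref{thmmain}.

\subsection{Smoothing theory}

Two smooth structures on a topological manifold $W$ are \emph{concordant} if they are the two ends of a smooth structure on $W\times[0,1]$, called a concordance. We use the following results of Kirby--Siebenmann. In them, $W$ has dimension at least $5$ and need not be compact.

\begin{enumerate}[label=(S\arabic*),itemsep=3pt]
\item\label{S1} \cite[Essay IV, Theorem 10.1]{KS} If $W$ is smooth, then concordance classes of smooth structures on $W$ correspond bijectively to homotopy classes of maps $W\to\TopO$. The given structure corresponds to the trivial class, and the bijection commutes with restriction to open subsets.
\item\label{S2} \cite[Essay I, Theorem 4.1]{KS} Give $W$ a metric, let $C\subset W$ be closed, and let $\eps:W\to(0,\infty)$ be continuous. Suppose that two smooth structures $\mathcal S,\mathcal S'$ are joined by a concordance that is a product over a neighborhood of $C$. Then there is an isotopy from the identity to a diffeomorphism $(W,\mathcal S)\to(W,\mathcal S')$ that fixes $C$ pointwise and moves each point $z$ by less than $\eps(z)$.
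\item\label{S3} \cite[Essays IV and V]{KS} There is a fibration $\mathrm{PL}/\mathrm{O}\to\TopO\to\mathrm{Top}/\mathrm{PL}=K(\Z/2,3)$ whose fiber is $6$-connected. The image in $H^3(W;\Z/2)$ of the class of a smooth structure vanishes exactly when its underlying PL structure is isotopic to that of the given structure.
\end{enumerate}

For a homeomorphism $h:M\to N$ of smooth manifolds of dimension at least $5$, let $\delta(h)\in[M,\TopO]$ be the class of the smooth structure pulled back from $N$. It depends only on the isotopy class of $h$. A $C^1$-diffeomorphism is isotopic to a smooth diffeomorphism, by approximation in the strong $C^1$ topology \cite[Chapter 2]{Hirsch}. So $\delta(h)$ is trivial on $M\setminus\sing(h)$.

\begin{lemma}\label{lemdelta}
Let $h:M\to N$ be a homeomorphism of closed smooth manifolds of dimension $n\geq5$, and let $k\le n-1$. Then $h$ is isotopic to a homeomorphism that is a diffeomorphism near the $k$-skeleton if and only if $\delta(h)$ is trivial on $M^{(k)}$. In this case, an arbitrarily small isotopy makes $h$ a diffeomorphism on $M\setminus M^{(n-k-1)}$.
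\end{lemma}

\begin{proof}
The condition is necessary by \ref{S1}. Suppose that $\delta(h)$ is trivial on an open set $W$. By \ref{S1} and \ref{S2}, the identity of $W$ is isotopic to a homeomorphism $\theta$ for which $h\theta$ is a diffeomorphism on $W$. We may take the isotopy arbitrarily small, and require it to move each $z$ by less than $\frac12\dist(z,M\setminus W)$. It then extends by the identity to $M$.

Now assume that $\delta(h)$ is trivial on $M^{(k)}$. The previous paragraph applies to an open regular neighborhood of $M^{(k)}$. It also applies to $M\setminus M^{(n-k-1)}$. Indeed, this set deformation retracts to the dual $k$-skeleton, so its inclusion in $M$ is homotopic to a map into $M^{(k)}$.
\end{proof}

\subsection{Moving a skeleton off a thin set}

\begin{prop}\label{propthin}
Let $h:M\to N$ be a homeomorphism of closed smooth manifolds of dimension $n\geq5$, and let $1\le k\le n-1$. If $\sing(h)$ is $(k,\infty)$-thin, then $h$ is isotopic to a homeomorphism that is a diffeomorphism near the $k$-skeleton.
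\end{prop}

Note that a $(k,r)$-thin set is $(k,\infty)$-thin for every $r$. We reduce the proposition to a statement in the plane, for which we need the following theorem from~\cite{ABLP}. If a continuous function on a compact interval agrees with each polynomial of degree at most $m$ only on a finite set, then it is $(m+1)$-convex or $(m+1)$-concave on some subinterval. For $m=0$, this is \v Cech's theorem~\cite{Cech} that the function is monotone on a subinterval. For $m\geq1$, the conclusion implies that the function is $C^{m-1}$ in the interior of that subinterval.

\begin{lemma}\label{lemplane}
A compact $(1,\infty)$-thin set $C\subset\R^2$ is totally disconnected.
\end{lemma}

\begin{proof}
Suppose that $C$ contains a continuum with more than one point. Every circle meets this continuum in a finite set, so its points have arbitrarily small neighborhoods with finite boundary. Such a continuum is locally connected, and so it contains an arc \cite[\S\S50--51]{Kuratowski}. Each vertical line meets the arc in a finite set. By the case $m=0$ above, the first coordinate is strictly monotone on a subarc. Thus $C$ contains the graph of a continuous function $\phi$ on an interval.

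The function $\phi$ agrees with each polynomial only on a finite set. Applying the quoted theorem on a nested sequence of intervals, we find an interior point $x_0$ such that, for every $m$, the function $\phi$ is $C^m$ on some neighborhood of $x_0$. By Borel's theorem there is a smooth function $g_0$ with the same Taylor series as $\phi$ at $x_0$. For $x_j=x_0+2^{-j}$, the numbers $y_j=\phi(x_j)-g_0(x_j)$ are $O(2^{-jm})$ for every $m$. Let $\chi$ be smooth and supported in $(-\frac14,\frac14)$, with $\chi(0)=1$. Summing over all large $j$, we get a smooth function
\[
g(x)=g_0(x)+\sum_jy_j\,\chi\big(2^j(x-x_j)\big)
\]
that agrees with $\phi$ at $x_0$ and at these $x_j$. Its graph contradicts the thinness of $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propthin}]
Put $Z=\sing(h)$. Since $\delta(h)$ is trivial on $M\setminus Z$, by Lemma~\ref{lemdelta} it suffices to move $M^{(k)}$ off $Z$ by an isotopy of $M$.

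The skeleton is a finite union of compact pieces, each of which lies in $[-1,1]^k\times\{0\}$ in some smooth chart with image $\R^n$. It is enough to move one such piece off $Z$ by an arbitrarily $C^0$-small smooth isotopy. For the images of the other pieces are again pieces of this kind, and sufficiently small later moves keep the earlier pieces off the closed set $Z$.

Write the chart as $\R^{k-1}\times\R^2\times\R^{n-k-1}$, and let $C$ be the projection to $\R^2$ of $Z\cap([-2,2]^{k+1}\times\{0\})$. If $\Gamma\subset\R^2$ is a smooth curve, then $\R^{k-1}\times\Gamma\times\{0\}$ is a smooth $k$-dimensional submanifold. By compactness, an accumulation point of $C\cap\Gamma$ in $\Gamma$ would lift to an accumulation point of $Z$ in this submanifold. So $C$ is $(1,\infty)$-thin, and it is totally disconnected by Lemma~\ref{lemplane}.

A compact totally disconnected subset of the plane is covered by the interiors of finitely many disjoint smooth disks of arbitrarily small diameter. A smooth isotopy supported in these disks shrinks $C$ into small disks that miss the line $\R\times\{0\}$. The inverse isotopy moves this line off $C$. Take its product with the identity of the other two factors, and cut off its time parameter far from the piece. This is the required isotopy.
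\end{proof}

\section{Properties of $\homeo^k_r(M)$}\label{secforward}

In this section $n\geq2$ is arbitrary, $1\le k\le n-1$, and $2\le r\le\infty$. We prove Theorem~\ref{thmregular} in three steps. We then deduce Theorem~\ref{thmpolish} and the following proposition, which gives the forward direction of Theorem~\ref{thmmain}.

\begin{prop}\label{propforward}
Let $M$ and $N$ be connected smooth $n$-manifolds. Every isomorphism $\homeo^k_r(M)\to\homeo^k_r(N)$ is conjugation by a homeomorphism $h:M\to N$ such that $\sing(h)$ is $(k,r)$-thin.
\end{prop}

For the first three steps, let $L=\R^k\times\{0\}\subset\R^n$, and let $F:\Omega\to\Omega'$ be a $(k,r)$-equivalence between open subsets of $\R^n$ with $F(\Omega\cap L)=\Omega'\cap L$. For $z\in\Omega$ and a linear $k$-plane $T$, let $\sigma(z,T)$ be the tangent plane of $F((z+T)\cap\Omega)$ at $F(z)$. Define $\sigma'$ in the same way from $F^{-1}$.

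\subsection{Uniform curvature bounds}

Call $p\in\Omega\cap L$ \emph{stable for $F$} if there are a constant $C$, an open neighborhood $U$ of $p$ in $\Omega$, and an open neighborhood $\cG$ of $L$ in the Grassmannian, such that
\begin{equation}\label{eqstable}
\dist\big(F(z')-F(z),\,\sigma(z,T)\big)\le C\,|F(z')-F(z)|^2
\end{equation}
whenever $z,z'\in U$, $T\in\cG$ and $z'-z\in T$.

\begin{lemma}\label{lemstable}
The unstable points have no accumulation point in $\Omega\cap L$.
\end{lemma}

\begin{proof}
Suppose that distinct unstable points $p_j\neq p$ converge to $p\in\Omega\cap L$. Choose smooth functions $\chi_j$ on $L$, with disjoint compact supports not containing $p$, such that $\chi_j=1$ near $p_j$. Since $p_j$ is unstable, \eqref{eqstable} fails with $C=j$ for some $z_j,z_j'$ as close as we like to $p_j$ and some $T_j$ as close as we like to $L$. The plane $z_j+T_j$ is then the graph of an affine map $A_j:L\to\R^{n-k}$ with arbitrarily small coefficients. So we may arrange that $z_j,z_j'\to p$, that $\|\chi_jA_j\|_{C^j}\le2^{-j}$, and that $\chi_j=1$ near the projections of $z_j$ and $z_j'$ to $L$.

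The graph $S$ of $\sum_j\chi_jA_j$ is a smooth submanifold through $p$, and it agrees with $z_j+T_j$ near $z_j$ and $z_j'$. Hence $F(S\cap\Omega)$ is a $C^2$-submanifold whose tangent plane at $F(z_j)$ is $\sigma(z_j,T_j)$. Taylor's formula for this submanifold near $F(p)$ shows that \eqref{eqstable} holds for $(z_j,z_j',T_j)$ with one constant $C$ for all large $j$. This is a contradiction.
\end{proof}

\subsection{From planes to lines}

\begin{lemma}\label{lemlines}
Suppose that $p$ is stable for $F$ and $F(p)$ is stable for $F^{-1}$. Then there are a constant $C$, a neighborhood $U$ of $p$, a compact set $\cV\subset\mathbb{RP}^{n-1}$ with nonempty interior, and a continuous map $\lambda:U\times\cV\to\mathbb{RP}^{n-1}$, injective in the second variable, such that
\begin{equation}\label{eqlines}
\dist\big(F(z')-F(z),\,\lambda(z,\ell)\big)\le C\,|F(z')-F(z)|^2
\end{equation}
whenever $z,z'\in U$, $\ell\in\cV$ and $z'-z\in\ell$.
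\end{lemma}

\begin{proof}
Let $U,\cG$ and $U',\cG'$ be the neighborhoods given by stability for $F$ and for $F^{-1}$. We first check that $\sigma$ is continuous on $U\times\cG$. Suppose that $(z_j,T_j)\to(z,T)$ and $\sigma(z_j,T_j)\to T^*$. Every $z'\in(z+T)\cap U$ is a limit of points of $(z_j+T_j)\cap U$. So \eqref{eqstable} holds with $T^*$ in place of $\sigma(z,T)$. Letting $z'\to z$ gives $\sigma(z,T)\subset T^*$, and the two planes are equal. In the same way, $\sigma'$ is continuous on $U'\times\cG'$.

Say that unit vectors $v$ and $w$ are \emph{matched at $z$} if there are sequences $z_j\neq z_j'$, both tending to $z$, with
\[
\frac{z_j'-z_j}{|z_j'-z_j|}\to v,\qquad\frac{F(z_j')-F(z_j)}{|F(z_j')-F(z_j)|}\to w .
\]
By compactness, every $v$ is matched with some $w$, and every $w$ with some $v$. Let $v$ and $w$ be matched at $z\in U$. If $v\in T\in\cG$, then there are planes $T_j\to T$ containing $z_j'-z_j$. So \eqref{eqstable} and the continuity of $\sigma$ give $w\in\sigma(z,T)$. The same argument applies to $F^{-1}$. Since $\sigma(p,L)=L$, for $(z,T)$ near $(p,L)$ we obtain
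\[
v\in T\ \Longrightarrow\ w\in\sigma(z,T)\ \Longrightarrow\ v\in\sigma'\big(F(z),\sigma(z,T)\big).
\]
The last plane thus contains $T$, so it equals $T$, and both implications are equivalences. By symmetry, we may shrink the neighborhoods so that, for all $v,w$ matched at a point $z\in U$,
\begin{align}
v\in T&\iff w\in\sigma(z,T)&&\text{for }T\in\cG,\label{eqmatch1}\\
w\in T'&\iff v\in\sigma'(F(z),T')&&\text{for }T'\in\cG'.\label{eqmatch2}
\end{align}
Shrink $U$ and $\cG$ further so that $\sigma(U\times\cG)\subset\cG'$.

Since $k<n$, there are finitely many planes in $\cG$ whose intersection is a line. By rotating them slightly, we get planes $T_i(\ell)\in\cG$ with intersection $\ell$, depending continuously on $\ell$ in a compact neighborhood $\cV$ of that line. Define
\[
\lambda(z,\ell)=\bigcap_i\sigma\big(z,T_i(\ell)\big).
\]
By \eqref{eqmatch1}, matched vectors satisfy $v\in\ell$ if and only if $w\in\lambda(z,\ell)$. So $\lambda(z,\ell)$ is nonzero, and it determines $\ell$. Any two unit vectors $w,w'\in\lambda(z,\ell)$ are matched with vectors of $\ell$. By \eqref{eqmatch2}, they lie in exactly the same members of $\cG'$. The set $\cG'$ is open and has a member containing $w$, so the members that contain $w$ intersect in $\R w$. Hence $w'=\pm w$, and $\lambda(z,\ell)$ is a line.

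The quadratic form $\sum_i\dist(\,\cdot\,,\sigma(z,T_i(\ell)))^2$ depends continuously on $(z,\ell)$, and its kernel is always the line $\lambda(z,\ell)$. So $\lambda$ is continuous. After shrinking $U$, the nonzero eigenvalues of the form are bounded away from $0$. Then \eqref{eqlines} follows from \eqref{eqstable}.
\end{proof}

\subsection{Harmonic quadruples and differentiability}

\begin{lemma}\label{lemC1}
Under the hypotheses of Lemma~\ref{lemlines}, the map $F$ is $C^1$ near $p$.
\end{lemma}

\begin{proof}
Fix a vector $v$ whose direction lies in the interior of $\cV$. Let $z$ range over a compact neighborhood of $p$ in the interior of $U$. All estimates below are for $t\to0^+$ and are uniform in $z$. Put
\[
\varphi(t)=|F(z+tv)-F(z)| .
\]
By \eqref{eqlines}, the unit vector $(F(z+tv)-F(z))/\varphi(t)$ is within $O(\varphi(t))$ of the line $\lambda(z,\R v)$. It is continuous in $t$, so it converges uniformly to one of the two unit vectors of that line. It remains to understand $\varphi$.

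We claim that if $0<a_1<a_2<a_3$ and $2/a_2=1/a_1+1/a_3$, then
\begin{equation}\label{eqharmonic}
\frac{2}{\varphi(a_2t)}=\frac1{\varphi(a_1t)}+\frac1{\varphi(a_3t)}+O(1)\qquad\text{and}\qquad\left|\frac1{\varphi(a_2t)}-\frac1{\varphi(a_3t)}\right|\to\infty .
\end{equation}

Put $A_0=0$ and $A_i=a_iv$. The relation between the $a_i$ says that $A_3$ is the harmonic conjugate of $A_1$ with respect to $A_0$ and $A_2$. Recall the classical construction of this conjugate. Take a point $P$ off the line $\R v$ and a point $Q$ in the open segment $PA_1$. Intersecting lines, put
\begin{equation}\label{eqconstruct}
X=A_0Q\cap PA_2,\qquad Y=A_2Q\cap PA_0;\qquad\text{then}\qquad A_3=XY\cap A_0A_2 .
\end{equation}
This planar figure has eight points and seven lines. Apply a linear map that fixes $v$ and strongly contracts a direction of the plane that is parallel to none of the lines. We may then assume that the directions of all seven lines lie in $\cV$.

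Denote the image of a point $x$ under $x\mapsto F(z+tx)$ by $x'$, and put $D=\varphi(a_2t)$. Suppose that two of the eight points lie on a line of the figure with direction $\ell$. By \eqref{eqlines} and the continuity of $\lambda$, the chord joining their images has direction within $o(1)$ of $\lambda(z,\ell)$. Since $\lambda(z,\cdot)$ is injective, nonparallel lines give directions that stay a definite distance apart. By the law of sines, the images of the vertices of any triangle of the figure therefore span a triangle whose sides are comparable. In the list
\[
A_0A_2P,\quad A_0A_1P,\quad A_0A_2Q,\quad A_0A_2X,\quad A_0XY,\quad A_0A_3Y,\quad A_2A_3X,
\]
each triangle after the first shares a side with an earlier one. So all sides of the corresponding image triangles are comparable to $D$. In particular, the eight image points lie within $O(D)$ of $A_0'$. By \eqref{eqlines} again, those coming from any one line of the figure lie within $O(D^2)$ of a straight line.

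Let $A_1''$ be the point of the line $A_0'A_2'$ nearest to $A_1'$, and let $Q''$ be the point of the line $P'A_1''$ nearest to $Q'$. These are within $O(D^2)$ of $A_1'$ and $Q'$. Carry out the construction \eqref{eqconstruct} in the plane $A_0'A_2'P'$, starting from $A_0',A_2',P',Q''$, to get points $X'',Y'',A_3''$. Each line used is determined by two points at distance comparable to $D$, and each intersection has angle bounded below. Hence $X'',Y'',A_3''$ are, in turn, within $O(D^2)$ of $X',Y',A_3'$.

The point $A_3''$ is exactly the harmonic conjugate of $A_1''$ with respect to $A_0'$ and $A_2'$. By the first paragraph of the proof, $A_1'',A_2',A_3''$ lie on the same side of $A_0'$. Their distances $d_1,d_2,d_3$ from $A_0'$ therefore satisfy $2/d_2=1/d_1+1/d_3$. Moreover $d_i=\varphi(a_it)+O(D^2)$, and the numbers $d_i$ and $|d_3-d_2|$ are comparable to $D$. This proves \eqref{eqharmonic}.

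Now put $g(s)=1/\varphi(1/s)$. The triples $(\frac13,\frac12,1)$ and $(\frac14,\frac13,\frac12)$ give
\[
g(s)+g(3s)=2g(2s)+O(1),\qquad g(2s)+g(4s)=2g(3s)+O(1).
\]
Eliminating $g(3s)$, we see that $\Delta_m=g(2^{m+1})-g(2^m)$ satisfies $\Delta_{m+1}=2\Delta_m+O(1)$. So $2^{-m}\Delta_m$ converges uniformly to a continuous function $\Lambda(z)$, and $\Delta_m=2^m\Lambda(z)+O(1)$. The second part of \eqref{eqharmonic} says that $|\Delta_m|\to\infty$, so $\Lambda$ is nowhere zero. Summing over $m$ shows that $2^{-m}g(2^m)\to\Lambda$ uniformly. Thus $2^m\varphi(2^{-m})\to1/\Lambda$ uniformly.

We conclude that the difference quotients $2^m\big(F(z+2^{-m}v)-F(z)\big)$ converge uniformly. Their limit is continuous, and it is the distributional derivative $\partial_vF$. Since $\cV$ has nonempty interior, this holds for a basis of vectors $v$. Hence $F$ is $C^1$ near $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmregular}]
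Let $S$ be a $k$-dimensional $C^r$-submanifold. Near any point of $S$ and its image, choose $C^r$ charts in which $S$ and $F(S)$ become $L$. By Lemma~\ref{lemstable}, applied to $F$ and to $F^{-1}$, the hypotheses of Lemma~\ref{lemlines} hold for all $p\in\Omega\cap L$ outside a set with no accumulation point in $\Omega\cap L$. For such $p$, Lemma~\ref{lemC1} shows that $F$ is $C^1$ near $p$ and that $F^{-1}$ is $C^1$ near $F(p)$. Thus $p\notin\sing(F)$.
\end{proof}

\subsection{Isomorphisms between the groups}

A group of homeomorphisms is \emph{locally dense} if, for every open set $U$ and every $x\in U$, the orbit of $x$ under the elements supported in $U$ is somewhere dense. Rubin's theorem~\cite{Rubin} states that every isomorphism between locally dense groups of homeomorphisms of locally compact Hausdorff spaces without isolated points is conjugation by a homeomorphism. The group $\homeo^k_r(M)$ is locally dense, because it contains $\diff^\infty(M)$.

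\begin{proof}[Proof of Proposition~\ref{propforward}]
Let $h$ be the homeomorphism given by Rubin's theorem. We first show that $h$ is a $C^1$-diffeomorphism on some nonempty open set. Work in charts around a point of $M$ and its image. For small $v\in\R^n$, put
\[
g_v(x)=h\big(h^{-1}(x)+v\big).
\]
On a fixed ball, each $g_v$ is the restriction of an element of $h\diff^\infty(M)h^{-1}\subset\homeo^k_r(N)$. By Theorem~\ref{thmregular}, there are a smaller closed ball $B$ with rational center and radius and an invertible rational matrix $A$, both depending on $v$, such that
\[
g_v\text{ is }C^1\text{ on }B\qquad\text{and}\qquad\|Dg_v\,A^{-1}-\Id\|\le\tfrac1{10}\ \text{ on }B.
\]
For fixed $B$ and $A$, these conditions define a closed subset of $C^1(B,\R^n)$, hence an analytic subset of $C^0(B,\R^n)$. So the set $E$ of vectors $v$ that satisfy them is analytic, and it has the Baire property \cite[Theorem 21.6]{Kechris}. Choose $B$ and $A$ so that $E$ is nonmeager. After intersecting $E$ with a suitable small ball, we may also assume that all the sets $g_{v}(B)$ with $v\in E$ contain one open ball $B'$.

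By Pettis's theorem \cite[Theorem 9.9]{Kechris}, every sufficiently small vector $w$ has the form $v-v'$ with $v,v'\in E$. On $B'$ we have $g_w=g_v\circ g_{v'}^{-1}$. So $g_w$ is $C^1$ on $B'$, with $\|Dg_w-\Id\|\le1/4$. Let $\kappa$ be a smooth probability density supported on such small vectors, and put $\Phi=\int g_w\,\kappa(w)\,dw$. By dominated convergence, $\Phi$ is $C^1$ on $B'$ with $\|D\Phi-\Id\|\le1/4$. On the other hand,
\[
\Phi(h(y))=\int h(y+w)\,\kappa(w)\,dw
\]
is a smooth function of $y$. By the inverse function theorem, $h$ is $C^1$ on $h^{-1}(B')$. Its Jacobian cannot vanish identically there, because $B'$ has positive measure. So $h$ is a $C^1$-diffeomorphism on a nonempty open set $U\subset M$.

Given any $p\in M$, choose $\phi\in\diff^\infty(N)$ with $\phi(h(p))\in h(U)$. Then $g=h^{-1}\phi h$ lies in $\homeo^k_r(M)$, and $g(p)\in U$. Since $h=\phi^{-1}hg$, the sets $\sing(h)$ and $\sing(g)$ agree near $p$. Thinness is a local property, so $\sing(h)$ is $(k,r)$-thin by Theorem~\ref{thmregular}.
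\end{proof}

\subsection{Polish topologies}

\begin{proof}[Proof of Theorem~\ref{thmpolish}]
Suppose that $G=\homeo^k_r(M)$ has a Polish group topology. Let $B$ be a coordinate ball centered at a point $p$. We claim that every neighborhood $V$ of the identity contains an element $g$ that is supported in $B$ and has $p\in\sing(g)$.

Place a horn at $p$, using Proposition~\ref{prophorn} with $d=0$ and $c=n$. Inside both the horn and $B$, choose disjoint closed balls $D_i$ converging to $p$. Let $\phi_i$ be a diffeomorphism supported in $D_i$ that fixes the center and has derivative $2\,\Id$ there. For $A\subset\mathbb N$, let $g_A$ be the product of the $\phi_i$ with $i\in A$. It is a diffeomorphism off $p$ and the identity outside the horn, so $g_A\in G$.

Choose a neighborhood $V'$ of the identity with $V'V'^{-1}\subset V$. Countably many right translates of $V'$ cover $G$, and there are uncountably many subsets of $\mathbb N$ with pairwise infinite symmetric differences. So $g=g_Ag_{A'}^{-1}\in V$ for some $A,A'$ with infinite symmetric difference. The derivative of $g$ equals $2^{\pm1}\Id$ at points arbitrarily near $p$, and it equals $\Id$ at other such points. This proves the claim.

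Now choose disjoint balls $B_j$ whose centers $p_j$ lie in a smooth $k$-dimensional submanifold and converge to one of its points. Using the claim and a complete metric on $G$, choose $g_j$ supported in $B_j$, with $p_j\in\sing(g_j)$, so that the products $g_1\cdots g_m$ converge to some $g\in G$. For $m\geq j$, the element $g_j^{-1}g_1\cdots g_m$ commutes with every diffeomorphism supported in $B_j$. Centralizers are closed, so the same is true of $g_j^{-1}g$. This forces $g=g_j$ on $B_j$. Then $\sing(g)$ contains every $p_j$, contradicting Theorem~\ref{thmregular}.
\end{proof}

\section{Recovering an equivalence from a skeleton}\label{secreverse}

We now prove the reverse direction, in the following form.

\begin{prop}\label{propreverse}
Let $h:M\to N$ be a homeomorphism of closed smooth manifolds of dimension $n\geq5$, and let $1\le k\le n-1$. If $\delta(h)$ is trivial on $M^{(k)}$, then $h$ can be made $k$-faithful by an arbitrarily small isotopy.
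\end{prop}

We first treat a single simplex, and then argue by induction over the skeleta.

\subsection{Pushing a simplex into a horn}

\begin{lemma}\label{lemremove}
Let $d+c\geq5$ and $c>k\geq1$. Let $h$ be a homeomorphism from $U=\R^d\times\R^c$ to a smooth manifold $V$ that is $k$-faithful off $\R^d\times\{0\}$, and let $\eps:U\to(0,\infty)$ be continuous. Then there is a homeomorphism $\theta$ of $U$ such that $h\theta$ is $k$-faithful on all of $U$. It is joined to the identity by an isotopy that is supported in $\R^d\times D^c$ and moves each point $z$ by less than $\eps(z)$.
\end{lemma}

\begin{proof}
\textit{Step 1: Placing the horn.} Take $f,\alpha,\cH,P,H$ from Proposition~\ref{prophorn}. Since $f$ is bounded, there is a smooth compactly supported function $\chi$ on $\R^c$, equal to $1$ near $0$, with $\sup|D\chi|\cdot\sup|f|<1$. Then
\[
\Theta(x,w)=\big(x,\ w+\chi(w)f(x)\big)
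\]
is a $C^1$-diffeomorphism of $U$ that takes $\R^d\times\{0\}$ to $P$. Choose $s_*$ so that $w_*=\alpha(s_*)$ lies outside $\supp\chi$.

The arc $\alpha$ is properly embedded in $\R^c\setminus\{0\}$. So $\alpha((0,s_*+1])$ is the core of a smooth tube $(0,s_*+1]\times D^{c-1}$ that is bounded, closed in $\R^c\setminus\{0\}$, and contained in $\cH$. Let $K$ be a closed ball centered at $w_*$ whose interior contains this tube and $\supp\chi$. After an affine change of the $\R^c$ coordinate in the statement, we may assume that $h$ is $k$-faithful off
\[
B=\R^d\times\{w_*\},
\]
and that the isotopy is to be supported in $\R^d\times K$. The map $\Theta$ fixes $B$ pointwise, so $B$ is disjoint from $P$. Put
\[
W=U\setminus P,\qquad H'=\Theta\big(\R^d\times(\cH\cap\operatorname{int}K)\big).
\]
The set $H'$ is open, lies in $W\cap(\R^d\times K)$, and agrees with $H$ near $P$.

\medskip

\noindent\textit{Step 2: A local diffeomorphism that misses $B$.} On the tube, consider the vector field $X=\kappa\,\partial_s$. Here $\kappa$ is a smooth function with values in $[0,1]$ that equals $1$ on $(0,s_*]\times\{0\}$, and that vanishes near $s=s_*+1$ and near $\partial D^{c-1}$. Extend $X$ by zero to $\R^c\setminus\{0\}$. Its flow $\phi_t$ is defined for all $t\geq0$ and consists of open embeddings. The backward orbit of $w_*$ reaches the origin at time $-s_*$, so $w_*$ is not in the image of $\phi_{s_*}$. Thus
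\[
g_t=\Theta\circ(\mathrm{id}\times\phi_t)\circ\Theta^{-1},\qquad0\le t\le s_*,
\]
is a $C^1$ family of open $C^1$ embeddings $W\to U$. It starts at the inclusion, and the image of $g_{s_*}$ misses $B$. Each $g_t$ is the identity outside the set $\Theta(\R^d\times\supp X)$, which is closed in $W$ and contained in $H'$.

Choose a neighborhood $H''\subset H'$ of this set that is closed in $W$. Approximate $g_{s_*}$ in the strong $C^1$ topology by a smooth map $g:W\to U$ that is the identity outside $H''$ \cite[Chapter 2]{Hirsch}. If the approximation is close enough, then $g(W)$ misses $B$, and the straight line homotopy from $g_{s_*}$ to $g$ consists of local $C^1$-diffeomorphisms. Concatenating and reparameterizing the two homotopies, we get a level-preserving local $C^1$-diffeomorphism
\[
G:W\times[0,1]\to U\times[0,1].
\]
It is the inclusion at level $0$ and on $(W\setminus H'')\times[0,1]$, and it is $g$ at level $1$.

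\medskip

\noindent\textit{Step 3: The homeomorphism $\theta$.} Let $\mathcal S_0$ and $\mathcal S_1$ be the smooth structures on $W$ pulled back from $V$ by the local homeomorphisms $h$ and $hg$. Pull back the smooth structure of $V\times[0,1]$ by the local homeomorphism $(h\times\mathrm{id})\circ G$. This gives a concordance between $\mathcal S_0$ and $\mathcal S_1$. It is a product over $W\setminus H''$, which is a neighborhood of the closed set $W\setminus H'$.

By \ref{S2}, there is an isotopy from the identity to a diffeomorphism $\theta:(W,\mathcal S_1)\to(W,\mathcal S_0)$ that fixes $W\setminus H'$ and moves each $z$ by less than $\min(\eps(z),\frac12\dist(z,P))$. It extends by the identity on $P$ to an isotopy of $U$, supported in $\R^d\times K$. Put $F=h\theta$.

\medskip

\noindent\textit{Step 4: $F$ is $k$-faithful.} Near a point of $W$, write
\[
F=\big(h\circ\theta\circ(hg)^{-1}\big)\circ h\circ g,
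\]
using a local inverse of $hg$. The map $g$ is a smooth local diffeomorphism into $U\setminus B$, where $h$ is $k$-faithful. The map in parentheses is a smooth local diffeomorphism of $V$, by the choice of $\theta$. So $F$ is $k$-faithful on $W$.

Now let $p\in P$. Since $p\notin B$, the map $h$ is $k$-faithful near $p$. Let $S$ be a $C^r$-submanifold through $p$ of dimension at most $k$, where $r\geq2$. By Proposition~\ref{prophorn}, a neighborhood of $p$ in $S$ misses $H'$, and so it is fixed pointwise by $\theta$. Hence $\theta(S)$ and $\theta^{-1}(S)$ both agree with $S$ near $p$. It follows that $F(S)$ agrees with $h(S)$ near $F(p)=h(p)$, so it is a $C^r$-submanifold there. Conversely, let $S'$ be such a submanifold through $F(p)$. Then $h^{-1}(S')$ is a $C^r$-submanifold near $p$, and $F^{-1}(S')=\theta^{-1}(h^{-1}(S'))$ agrees with it near $p$. Thus $F$ is $k$-faithful on all of $U$.
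\end{proof}

\subsection{Induction over the skeleta}

\begin{proof}[Proof of Proposition~\ref{propreverse}]
By Lemma~\ref{lemdelta}, a small isotopy makes $h$ a diffeomorphism off $M^{(n-k-1)}$. So it suffices to prove the following for $0\le d\le n-k-1$: if $h$ is $k$-faithful off $M^{(d)}$, then an arbitrarily small isotopy makes it $k$-faithful off $M^{(d-1)}$. Here $M^{(-1)}$ is empty.

Put $M'=M\setminus M^{(d-1)}$ and $c=n-d>k$. The open $d$-simplices are disjoint smooth submanifolds that are closed in $M'$, and each is diffeomorphic to $\R^d$. Choose disjoint tubular neighborhoods $\R^d\times\R^c\subset M'$ for them, in such a way that each $\R^d\times D^c$ is closed in $M'$. Apply Lemma~\ref{lemremove} in each neighborhood. Choose the functions $\eps$ so that, in a Riemannian metric on $M$, the isotopies are as small as we wish and move each point by less than half its distance to $M^{(d-1)}$. They then extend by the identity to an isotopy of $M$, ending at a homeomorphism $\theta$.

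The map $h\theta$ is $k$-faithful on the tubular neighborhoods. Every other point of $M'$ lies outside $M^{(d)}$ and has a neighborhood on which $h\theta=h$. So $h\theta$ is $k$-faithful on $M'$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thmisotopy}]
Theorem~\ref{thmregular} and Proposition~\ref{propthin} show that $(a)$ implies $(b)$. Lemma~\ref{lemdelta} and Proposition~\ref{propreverse} show that $(b)$ implies $(c)$. By definition, $(c)$ implies $(a)$. By \ref{S3}, the space $\TopO$ is $2$-connected. So $\delta(h)$ is always trivial on $M^{(2)}$, and the last statement follows from Lemma~\ref{lemdelta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
If $n\le3$, then each condition implies that $M$ and $N$ are homeomorphic; for $(a)$ this is Rubin's theorem. In these dimensions they are then diffeomorphic~\cite{Munkres}, which implies all three conditions. Suppose that $n\geq5$. Propositions~\ref{propforward} and~\ref{propthin} show that $(a)$ implies $(c)$. Theorem~\ref{thmisotopy} shows that $(c)$ implies $(b)$. Finally, conjugation by a $(k,r)$-equivalence is an isomorphism, so $(b)$ implies $(a)$.
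\end{proof}

\begin{proof}[Proof of Corollary~\ref{cormain}]
Part $(i)$ follows from Theorem~\ref{thmmain} and the last statement of Theorem~\ref{thmisotopy}.

Let $3\le k\le6$. By \ref{S3}, the class $\delta(h)$ is trivial on $M^{(k)}$ exactly when its image in $H^3(M^{(k)};\Z/2)$ vanishes. The restriction map from $H^3(M;\Z/2)$ to this group is injective. So, again by \ref{S3}, this happens exactly when $h$ is isotopic to a PL homeomorphism. Part $(ii)$ now follows from Lemma~\ref{lemdelta} and Theorem~\ref{thmmain}.

Let $k=n-1$. If $h$ is a diffeomorphism near $M^{(n-1)}$, then there are finitely many disjoint smooth balls $D_i$ such that $h$ is a diffeomorphism near the complement of their interiors. Each $h(D_i)$ is a smooth manifold homeomorphic to a ball, and $h$ identifies its boundary smoothly with $S^{n-1}$. Capping it off gives a homotopy sphere, and $N$ is the connected sum of $M$ with these homotopy spheres. Conversely, a homotopy sphere $\Sigma$ of dimension at least $5$ is a union of two smooth balls along their boundaries. So coning gives a homeomorphism $M\to M\#\Sigma$ that is a diffeomorphism outside a ball in the interior of an $n$-simplex. Together with Theorem~\ref{thmmain}, this proves $(iii)$.
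\end{proof}

\end{document}
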